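# Spreading speeds in multitype branching random walk with finite carrying capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formula is obtained for the speed of a multitype branching random walk in which competition limits the local population to a large carrying capacity $N$, and mutation probabilities are powers of $N$. Without competition, several types can spread faster together than any of them does alone. Whether this anomalous spreading is available to a finite population has been studied by simulation. It is shown here that, with mutation probabilities $N^{-\mu}$, the limiting speed is an explicit deformation of the formula of Biggins [*Ann. Appl. Probab.* **22** (2012) 1778–1821]. It equals the speed of the deterministic model at $\mu=0$ and has fallen to that of the fastest type by $\mu=1/2$. This holds in every dimension and does not depend on which types the competition favours. For general mutation exponents, a maximum over circuits in the mutation graph bounds the speed from above. The bound is exact when the types have separate capacities, or when the exponents are below one and depend only on the type produced. Unlike the speed without competition, it can require more than two types.

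## 1. Introduction

Consider a population in $\mathbb R^d$ with non-overlapping generations, founded by one particle at the origin. Each particle has one of $K$ types. A particle of type $i$ has *ordinary* children, also of type $i$, whose displacements form a point process $Z_i$. In addition, for each $j\ne i$, it has with probability $u_{ij}$ one *mutant* child of type $j$, with displacement law $F_{ij}$. All these choices are independent. It is assumed throughout that
$$
Z_i(\mathbb R^d)\ge1,\qquad \mathbb EZ_i(\mathbb R^d)>1,\qquad \int e^{\theta|x|}\,(\mathbb EZ_i+F_{ij})(dx)<\infty\quad\text{for all }\theta. \tag{1.1}
$$

Spread is measured along the first coordinate, so words such as "right" and intervals such as $[z,\infty)$ refer to that coordinate. Let $m_i$ be the projection of $\mathbb EZ_i$ on it, and let $\omega_i$ be the upper end of the support of $m_i$. Put
$$
\kappa_i(\theta)=\log\int e^{\theta z}m_i(dz),\qquad \Gamma_i=\inf_{\theta>0}\frac{\kappa_i(\theta)}{\theta},\qquad \Gamma_0=\max_i\Gamma_i .
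$$
Let $\mathcal B^{(n)}$ be the rightmost position in generation $n$. For type $i$ alone, $\mathcal B^{(n)}/n\to\Gamma_i$; see Biggins (1976). When the graph of possible mutations has no cycles and every type can descend from the founder, Biggins (2012), Theorem 1.1, shows that the speed is
$$
\max_{i\Rightarrow j}\ \inf_{0<\varphi\le\theta}\max\Big\{\frac{\kappa_i(\varphi)}{\varphi},\frac{\kappa_j(\theta)}{\theta}\Big\}, \tag{1.2}
$$
where $i\Rightarrow j$ means that $j$ equals $i$ or can descend from it. This can exceed $\Gamma_0$, because one type builds up exponentially large numbers which another spends on dispersal. A real population cannot build up such numbers indefinitely. This paper asks what remains of the effect when density is limited.

Suppose, then, that some of the newborn in each generation are removed, and only the survivors reproduce. From now on $\mathcal B^{(n)}$ refers to the survivors. Removal may depend on the whole history and on extra randomness, but not on future families. It is governed by a parameter $N$, on which the $u_{ij}$ may also depend. For some positive $\varepsilon_N\to0$, it satisfies the following in every generation.

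**(R1)** Each unit cube of the integer grid holds at most $N^{1+\varepsilon_N}$ survivors.

**(R2)** For each $z$ and $i$, at least a fraction $1-\varepsilon_N$ of the newborn of type $i$ in $[z,\infty)$ survive, unless $[z,\infty)$ holds at least $N^{1-\varepsilon_N}$ survivors.

The types have *separate capacities* if (R2) still holds when the final count includes only survivors of type $i$.

Three rules satisfy both conditions, with $\varepsilon_N=(\log N)^{-1/2}$ and $N$ large.

- Keep the $N$ rightmost particles.
- On $\mathbb Z^d$, reduce each site with more than $N$ particles to $N$, choosing the survivors in any way.
- On $\mathbb Z^d$, use Beverton–Holt competition: a site with $n$ newborn, $n_i$ of them of type $i$, keeps $\lceil n_i/(1+n/N)\rceil$ of that type.

Applying any of these to each type on its own gives separate capacities.

Say that *the speed tends to* $\Gamma$ if, for every $\eta>0$ and all large $N$,
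$$
\Gamma-\eta\le\liminf_n\frac{\mathcal B^{(n)}}n\le\limsup_n\frac{\mathcal B^{(n)}}n\le\Gamma+\eta\qquad\text{a.s.}
$$
Thus time goes to infinity before $N$ does. When the capacity is shared, mutants must be able to travel as far as ordinary children of their own type:
$$
F_{ij}[z,\infty)>0\qquad\text{whenever }z<\omega_j. \tag{1.3}
$$
The following case of the main theorem needs no further notation.

**Theorem 1.1.** *Assume (R1), (R2) and (1.3). Suppose that, for some $\mu\in[0,1)$ and all $i\neq j$, $u_{ij}\to0$ and $u_{ij}=N^{-\mu+o(1)}$. Then the speed tends to*
$$
\Gamma=\max_{i,j}\ \inf_{\substack{\varphi,\theta>0\\ \theta\ge(1-2\mu)\varphi}}\max\Big\{\frac{\kappa_i(\varphi)}{\varphi},\frac{\kappa_j(\theta)}{\theta}\Big\}. \tag{1.4}
$$

At $\mu=0$ this is (1.2) with every ordered pair admitted. Since pairwise intersecting intervals have a common point, it then equals $\inf_\theta\max_i\kappa_i(\theta)/\theta$, the speed predicted by deterministic models as mutation vanishes. For $\mu\ge1/2$ the constraint is void and $\Gamma=\Gamma_0$.

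For an illustration, take two types with Gaussian displacements, so that $\kappa_i(\theta)=r_i+D_i\theta^2$. Let $r_1D_1=r_2D_2$ and $D_2>D_1$, so the two have the same speed $\Gamma_0$. With $\chi=(1-2\mu)D_2/D_1$,
$$
\Gamma=\begin{cases}\tfrac12\Gamma_0\,(\chi^{1/2}+\chi^{-1/2}),&\chi>1,\\ \Gamma_0,&\chi\le1.\end{cases} \tag{1.5}
$$
So the anomalous speed survives exactly when $\mu<\frac12(1-D_1/D_2)$.

Several things are not assumed. The system need not be monotone, the competition may favour some types over others, and the removal rule need not be Markov or translation invariant. Displacements may be lattice or degenerate. For rules acting site by site, (R2) holds in every direction, so any direction satisfying (1.3) may serve as the first coordinate.

The factor $1-2\mu$ has a simple origin. Watch the population from a frame moving at speed $v$. A saturated site produces $N^{1-\mu}$ mutants of a good disperser, $j$. Following only their fastest descendants trades numbers for distance: each fall by a factor $e$ gains a distance $1/\theta$, where $\theta$ is the larger root of $\kappa_j(\theta)=v\theta$. This must stop while $N^\mu$ particles remain, so that one of them can produce a mutant of a good breeder, $i$. The descendants of that mutant grow back to $N$, losing a distance $1/\varphi$ for each factor $e$, where $\varphi$ is the smaller root of $\kappa_i(\varphi)=v\varphi$. The net gain is $((1-2\mu)/\theta-1/\varphi)\log N$, and (1.4) is the speed at which the best such round trip breaks even.

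Anomalous speeds were identified in deterministic reducible systems by Weinberger, Lewis and Li (2007); see also Holzer (2014) and, for second-order results in the branching model, Belloum and Mallein (2021). Elliott and Cornell (2012) found them in a deterministic model of competing morphs with rare mutation, studied further by Girardin (2018), Morris, Börger and Crooks (2019) and Keenan and Cornell (2021). Elliott and Cornell (2013) asked whether they are robust to demographic stochasticity. Their simulations showed anomalous speeds only when the carrying capacity or the mutation rate was large enough. Theorem 1.1 gives the exact crossover, for models with the same ingredients, though not literally their simulation scheme. I have not found an earlier formula for it.

For one type, finite population size changes the speed only by a vanishing amount; see Brunet and Derrida (1997) and Bérard and Gouéré (2010). The rank-by-rank coupling of Section 4 adapts one used in the latter paper. Measuring numbers as powers of $N$ follows Durrett and Mayberry (2011) and Champagnat, Méléard and Tran (2021). The closest idea is in Maillard, Raoul and Tourniaire (2021). For one type in a slowly varying habitat, they show that two limits fail to commute, and conjecture an interpolating variational problem in which the log-density is constrained on both sides.

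Section 2 states the general results and Section 3 gives preliminaries. Lower and upper bounds are proved in Sections 4 and 5, and Section 6 simplifies the formula.

## 2. Results for general mutation rates

For each $i\ne j$, suppose either that $u_{ij}=0$ for all $N$, in which case put $\mu_{ij}=\infty$, or that $u_{ij}>0$ for all $N$ and
$$
\frac{\log(1/u_{ij})}{\log N}\to\mu_{ij}\in[0,\infty].
$$
Three further assumptions stand from now on: every type can descend from the founder; no $\mu_{ij}$ equals $1$; and the product of the $u_{ij}$ around any cycle of types tends to zero. The last allows constant mutation probabilities on a graph without cycles.

Think of a group of $N^\ell$ particles as having *level* $\ell$.

**Definition 1.** A *circuit* $\pi$ is a cyclic sequence of $n\ge2$ *stops* $(i_k,\ell_k,\ell_k')$. Here $i_k\neq i_{k+1}$ are types, and the arrival and departure levels $\ell_k,\ell'_k\in[0,1]$ satisfy
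$$
\ell_{k+1}=\ell_k'-\mu^{(k)},\qquad\text{where }\mu^{(k)}=\mu_{i_ki_{k+1}}.
$$
The *drop* at stop $k$ is $\Delta_k=\ell_k-\ell_k'$.

Define
$$
\Gamma(\pi)=\inf\Big\{\max_k\frac{\kappa_{i_k}(\theta_k)}{\theta_k}:\ \theta_k>0,\ \sum_k\frac{\Delta_k}{\theta_k}\le0\Big\},\qquad
\Gamma=\max\Big\{\Gamma_0,\ \sup_\pi\Gamma(\pi)\Big\}. \tag{2.1}
$$
Since $\sum_k\Delta_k=-\sum_k\mu^{(k)}\le0$, equal $\theta_k$ are always allowed. Hence $\Gamma\le\inf_\theta\max_i\kappa_i(\theta)/\theta<\infty$.

**Theorem 2.1.** *Assume (R1). For every $\eta>0$ and all large $N$, $\limsup_n\mathcal B^{(n)}/n\le\Gamma+\eta$ almost surely.*

**Theorem 2.2.** *Assume (R1), (R2) and one of the following:*

(a) *the types have separate capacities;*

(b) *(1.3) holds, and there are $\beta_j<1$ with $\mu_{ij}=\beta_j$ for all $i\neq j$.*

*Then the speed tends to $\Gamma$.*

Case (b) includes every two-type system that satisfies (1.3) and has both exponents below one. A circuit can use only links with $\mu_{ij}<1$, so Theorem 2.1 has the following consequence. It applies in particular to the reducible processes behind (1.2).

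**Corollary 2.3.** *If no cycle of types has all its exponents below one, then $\Gamma=\Gamma_0$. So, under (R1), no anomalous speed remains as $N\to\infty$.*

The remaining results concern the formula itself.

**Proposition 2.4.** *The supremum in (2.1) may be restricted to a finite set of circuits, each with at most $2K(K+1)$ stops.*

**Proposition 2.5.** *Suppose that all the $\mu_{ij}$ equal $\mu<1$, or that $K=2$ and $\mu$ is the average of $\mu_{12}<1$ and $\mu_{21}<1$. Then (2.1) agrees with (1.4).*

Theorem 1.1 follows from this and Theorem 2.2(b).

In (1.2) two types always suffice to achieve the speed. In a finite population this is no longer so.

**Proposition 2.6.** *There is a three-type system satisfying (b) for which $\Gamma$ is strictly larger than it is for each of its two-type subsystems.*

With a shared capacity, some restriction like (b) is needed. For example, with Gaussian displacements and the rule that keeps the $N$ rightmost, a type that cannot mutate eventually takes over, however slow it is. For shared capacity and exponents outside (b), only the upper bound is proved here. The boundary case $\mu_{ij}=1$ is not treated.

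## 3. Preliminaries

Write $L=\log N$. Constants denoted by $C$ or $c$ are positive and do not depend on $N$. Let $\mathcal F_t$ be the history up to and including the removals in generation $t$.

For $v>\Gamma_0$ let $I_i(v)=\{\theta>0:\kappa_i(\theta)\le v\theta\}$. Since $\kappa_i$ is convex and $\kappa_i(0)>0$, this is a closed interval bounded away from zero. Its interior is non-empty, and there $\kappa_i(\theta)<v\theta$. Put
$$
p_i(v)=1/\min I_i(v),\qquad q_i(v)=1/\sup I_i(v).
$$
Then $p_i$ is strictly increasing and $q_i$ is non-increasing. The *gain* of a circuit is
$$
G_v(\pi)=\sum_k\big(q_{i_k}(v)\Delta_k^+-p_{i_k}(v)\Delta_k^-\big)=\inf\Big\{\sum_k\frac{\Delta_k}{\theta_k}:\theta_k\in I_{i_k}(v)\Big\},
$$
and its total *rise* is
$$
U(\pi)=\sum_k\Delta_k^-=\sum_k\Delta_k^++\sum_k\mu^{(k)}. \tag{3.1}
$$

**Lemma 3.1.** *Let $v>\Gamma_0$. If $v>\Gamma(\pi)$ then $G_v(\pi)\le0$. If $v<\Gamma(\pi)$ then $G_v(\pi)>0$.*

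*Proof.* The first claim is immediate. For the second, take $v<v'<\Gamma(\pi)$. No choice of $\theta_k\in I_{i_k}(v')$ has $\sum_k\Delta_k/\theta_k\le0$, so $G_{v'}(\pi)\ge0$. The drops are not all zero, since otherwise $\Gamma(\pi)\le\Gamma_0$. So $U(\pi)>0$ by (3.1), and $G_v(\pi)>G_{v'}(\pi)$ because the $p_i$ are strictly increasing. ∎

Let $\kappa_i^*(a)=\sup_{\theta\ge0}\{\theta a-\kappa_i(\theta)\}$. Cramér's theorem for half-lines [Dembo and Zeitouni (1998), Corollary 2.2.19], applied to the normalised $m_i$, gives
$$
\frac1r\log m_i^{*r}[ra,\infty)\to-\kappa_i^*(a)\qquad\text{as }r\to\infty,\text{ for every }a. \tag{3.2}
$$
Note that $\kappa_i^*(a)<0$ when $a<\Gamma_i$ and when $a=\kappa_i'(0)$. Also, $\kappa_i^*(a)<\infty$ implies $a\le\omega_i$.

**Lemma 3.2.** *Let $v>\Gamma_0$. Suppose that $\Delta<0$, or that $\Delta>0$ and $q_i(v)>0$. Then there are $t>0$ and $a$ with*
$$
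t\kappa_i^*(a)=\Delta,\qquad t(a-v)=q_i(v)\Delta^+-p_i(v)\Delta^-.
$$

*Proof.* Let $\theta$ be the left endpoint of $I_i(v)$ in the first case and the right endpoint in the second. Put $a=\kappa_i'(\theta)$. Since $\kappa_i(\theta)=v\theta$, we have $\kappa_i^*(a)=\theta(a-v)$. By convexity, $a-v$ has the sign of $\Delta$. Take $t=\Delta/\kappa_i^*(a)$. ∎

## 4. Lower bounds on the speed

Assume the conditions of Theorem 2.2, and fix $v<\Gamma$ with $v\ne\Gamma_0$. The aim is to plan a journey from one crowded place to another that always stays ahead of a line of slope $v$. Competition can then interrupt the journey only by producing a crowd ahead of that line, which serves equally well.

A *schedule* starts with a type, a level and a *lead* of zero. It makes finitely many moves of three kinds.

- A *leg* in type $i$, with duration $t>0$ and velocity $a$, subtracts $t\kappa_i^*(a)$ from the level and adds $t(a-v)$ to the lead.
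- A *mutation* from $i$ to $j$ subtracts $\mu_{ij}$ from the level.
- A *discard* subtracts any non-negative amount from the level.

**Lemma 4.1.** *There are a type $\iota$, a $\delta>0$ and a schedule, starting in type $\iota$ at a level $\ell_0$, such that:*

(i) *the level stays in $(0,1)$, and the schedule ends in type $\iota$ at level $1-\delta/2$;*

(ii) *the first move is a leg, and the lead is positive after every move;*

(iii) *$\ell_0<1-\delta$, and in case (b) $\ell_0<1-\delta-\beta_\iota$.*

*Proof.* If $v<\Gamma_0$, take $\iota$ with $\Gamma_\iota>v$, and take $\ell_0$ and $\delta$ small. A single leg with $a\in(v,\Gamma_\iota)$ will do.

Otherwise, Lemma 3.1 supplies a circuit with positive gain. Each $\mu^{(k)}$ is below one, so each $\ell_k'$ can be moved slightly into $(\mu^{(k)},1)$ while keeping the gain positive. All levels are then in $(0,1)$. Relabel the stops to begin just after the last minimum of the partial sums of the gain. Then all partial sums are positive.

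Let $\iota=i_1$ and $\ell_0=\ell_1$. In case (b), $\ell_1=\ell_n'-\beta_\iota<1-\beta_\iota$, so (iii) holds for small $\delta$. Replace each stop by the leg from Lemma 3.2 or, if that lemma does not apply, by a discard. Go round the circuit repeatedly, and finish with a leg of velocity $\kappa_\iota'(0)$ up to level $1-\delta/2$. This last leg changes the lead by a fixed amount, so enough rounds give (ii). ∎

The first leg has velocity greater than $v$, so $\omega_\iota>v$. Say there is a *crowd at* $x$ if $[x,\infty)$ holds at least $N^{1-\delta}$ survivors. In case (a), only survivors of type $\iota$ are counted.

The schedule is carried out by an auxiliary process on $\mathbb R$, the *shadow*, whose particles have independent families with the original laws. Each new generation of the shadow is formed in three steps.

1. Choose some of the newborn, all of one type.
2. List them from right to left and delete every $\lfloor1/\varepsilon_N\rfloor$-th one.
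3. Possibly delete more, or move some to the left, leaving at most $N^{1-\varepsilon_N}$.

The choices depend only on the shadow's own history. The population *dominates* the shadow if every $[z,\infty)$ holds at least as many survivors of the shadow's type as shadow particles.

**Lemma 4.2.** *Suppose that the population dominates the shadow at some time. The two can be coupled so that domination persists for ever in case (a). In case (b) it persists until a generation in which at least $N^{1-\varepsilon_N}$ survivors lie at or to the right of some shadow particle.*

*Proof.* While domination holds, let the $k$th shadow particle from the right copy the family of the $k$th survivor of its type from the right. Afterwards, use independent families. The shadow then has the correct law.

Suppose that step 1 chooses $n(z)$ particles in $[z,\infty)$. The population has at least $n(z)$ newborn of that type there. Step 2 leaves at most $n(z)-\lfloor\varepsilon_Nn(z)\rfloor=\lceil(1-\varepsilon_N)n(z)\rceil$ shadow particles there.

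If domination fails, it fails at some $z$ occupied by a shadow particle. By (R2), $[z,\infty)$ then holds at least $N^{1-\varepsilon_N}$ survivors. In case (a) these have the shadow's type, which contradicts the failure. ∎

A *herd* is a shadow whose particles are all at one point.

**Lemma 4.3.** (i) *Let $0<\rho<m_i^{*r}[z,\infty)$. There are $b$ and $C$ such that the following holds for large $N$. A herd of $h\le b^{-r}N^{1-\varepsilon_N}$ particles of type $i$ at $x$ can be turned, in $r$ generations, into a herd of $\lceil\rho h\rceil$ at $x+z$, with failure probability at most $C/h$. Meanwhile no shadow particle is to the left of $x-rb$.*

(ii) *Let $f=F_{ij}[z,\infty)>0$. For large $N$, a herd of $h$ particles of type $i$ at $x$ can be turned, in one generation, into a herd of $\lceil fu_{ij}h/4\rceil$ of type $j$ at $x+z$, with failure probability at most $C/(u_{ij}h)$.*

*Proof.* (i) From each ordinary family choose those of its $b$ rightmost members that are displaced by at least $-b$. Without step 2, the number in $[x+z,\infty)$ after $r$ generations would be a sum of $h$ independent, identically distributed variables bounded by $b^r$. By monotone convergence their mean exceeds $\rho$ when $b$ is large.

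Step 2 deletes at most $2\varepsilon_Nb^rh$ particles in each generation, and each deletion reduces the sum by at most $b^r$. The total loss is at most $2r\varepsilon_Nb^{2r}h=o(h)$. Chebyshev's inequality completes the proof.

(ii) The number of suitable mutants is binomial with mean $fu_{ij}h$, and step 2 leaves at least half of them. Apply Chebyshev's inequality. ∎

**Proposition 4.4.** *There are $A$ and $c\in(0,1)$ such that the following hold for large $N$, with $T=\lceil AL\rceil$ and probabilities conditional on $\mathcal F_t$.*

(i) *If there is a crowd at $x$ at time $t$, then with probability at least $1-N^{-c}$ there is a crowd at $x+vs$ at time $t+s$ for some $1\le s\le T$.*

(ii) *If there is a survivor at $x$ at time $t$, of type $\iota$ in case (a), then with probability at least $c$ there is a crowd at $x-AT$ at time $t+s$ for some $1\le s\le T$.*

*Proof.* (i) Choose $\epsilon>0$ so that $\epsilon$ times the total duration of the schedule is less than both $\delta/2$ and the lowest scheduled level. For each leg, use (3.2) to choose $r$ so that Lemma 4.3(i) applies with
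$$
z=ra,\qquad \rho=\exp\{-r(\kappa_i^*(a)+\epsilon)\}.
$$
Call one such application a *block*.

The population dominates a herd of $\lceil N^{1-\delta}/K\rceil$ particles at $x$. If their type is not $\iota$, which can happen only in case (b), apply Lemma 4.3(ii) with $z=v$. This is allowed by (1.3), since $v<\omega_\iota$. Next apply Lemma 4.3(i) a fixed number of times with $r=1$ and $z\in(v,\omega_\iota)$. Do so until the herd is at least $r_1(b_1+|v|)$ ahead of the line $x+vs$, where $r_1,b_1$ are the constants for the first leg. By Lemma 4.1(iii), the herd can now be cut to size $\lceil N^{\ell_0}\rceil$.

Now follow the schedule. A leg of duration $t'$ becomes $\lfloor t'L/r\rfloor$ blocks. A mutation becomes Lemma 4.3(ii) with some fixed $z$. A discard becomes the corresponding deletion.

When the scheduled level is $\ell$ and the elapsed scheduled duration is $t''$, the herd has size $N^{\ell-\epsilon t''+o(1)}$. Its size therefore stays between $N^{c'}$ and $N^{1-c'}$ for some $c'>0$, and it ends above $N^{1-\delta}$. There are $O(L)$ generations in all, and the total failure probability is $O(LN^{-c'})$.

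Suppose there is no failure. During the first leg each block starts at least $r_1(b_1+|v|)$ ahead of the line, so no shadow particle falls behind it. Afterwards the herd is ahead by $L$ times the scheduled lead, up to $O(1)$, and that lead is bounded away from zero. So every shadow particle is always on or ahead of the line. If domination lasts, the final herd gives the required crowd. If it does not, Lemma 4.2 gives one earlier.

(ii) Let $i$ be the survivor's type, and choose $z$ and $\rho$ with $1<\rho<m_i[z,\infty)$. Take $C$ from Lemma 4.3(i) with $r=1$, and fix $h_0$ with $\sum_{k\ge0}C/(\rho^kh_0)\le1/2$.

By (1.1), with probability bounded below, one particle gives a herd of $h_0$ within a bounded time and distance. Step 2 deletes nothing during this period when $N$ is large. With probability at least $1/2$, repeated use of Lemma 4.3(i) then raises the size above $N^{1-\delta}$ in $O(L)$ generations, with the shadow moving $O(L)$ to the left at most. Apply Lemma 4.2, and take $A$ large. ∎

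*Proof of the lower bound in Theorem 2.2.* Let $M_t$ be the position of the rightmost survivor, counting only type $\iota$ in case (a). In that case (1.1) and (R2) show that a type never disappears once present. Hence $\iota$ appears almost surely, and $M_t$ is defined from some stopping time $\tau_0$ onwards.

Let $D_t$ be the negative part of the largest ordinary displacement in the family of the particle at $M_t$. Then (R2) and (1.1) give
$$
M_{t+1}\ge M_t-D_t,\qquad \mathbb E[D_t^2\mid\mathcal F_t]\le C.
$$

Define times $\tau_k$, positions $X_k\le M_{\tau_k}$ and indicators $J_k$, starting with $X_0=M_{\tau_0}$ and $J_0=1$. From time $\tau_k$, with $x=X_k$, wait for the crowd in Proposition 4.4(i) if $J_k=0$, and for the one in (ii) if $J_k=1$.

- If it appears within $T$ generations, let $\tau_{k+1}$ be the first time it does, let $X_{k+1}$ be the position named in the proposition, and put $J_{k+1}=0$.
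- Otherwise put $\tau_{k+1}=\tau_k+T$, $X_{k+1}=M_{\tau_{k+1}}$ and $J_{k+1}=1$.

The loss $Y_k=(X_k+v(\tau_{k+1}-\tau_k)-X_{k+1})^+$ vanishes when $J_k=J_{k+1}=0$. It is always at most $(A+|v|)T+\sum_{s<T}D_{\tau_k+s}$. So, conditionally on $\mathcal F_{\tau_k}$,
$$
\mathbb EJ_{k+1}\le N^{-c}+(1-c)J_k,\qquad \mathbb EY_k^2\le CT^2,\qquad \mathbb EY_k\le CT(J_k+N^{-c/2}),
$$
the last by Cauchy–Schwarz.

The strong law for martingale differences with bounded variance shows first that the upper limit of the averages of the $J_k$ is at most $N^{-c}/c$. It then shows that the upper limit of the averages of the $Y_k$ is at most $CTN^{-c/2}$. Since $\tau_k\ge k$,
$$
\liminf_kX_k/\tau_k\ge v-CTN^{-c/2}\qquad\text{a.s.}
$$
By Borel–Cantelli $D_t/t\to0$, so the same bound holds for $\liminf_tM_t/t$. As $TN^{-c/2}\to0$ and $v$ can be arbitrarily close to $\Gamma$, the lower bound follows. ∎

## 5. Upper bounds on the speed

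Fix $v>\Gamma$. The first lemma turns the absence of circuits with positive gain into functions $E_i$. Roughly, $E_i(y)$ is the level that a group of type $i$ at scaled position $y$ needs in order to break away from a frame moving at speed $v$.

For small $\delta>0$ put $H=1+\delta$ and
$$
\mu'_{ij}=(1-\delta)\mu_{ij}\ \text{ if }\mu_{ij}<1,\qquad \mu'_{ij}=H\ \text{ if }\mu_{ij}>1.
$$
Here $\delta\in(0,1)$ is always small enough that $H<\mu_{ij}$ in the second case.

**Lemma 5.1.** *There are a $\delta$, numbers $0<\varphi_i\le\theta_i$ and $y_i^-<y_i^+$, and continuous functions $E_i:\mathbb R\to[0,H]$ such that:*

(i) *$\kappa_i(\varphi_i)<v\varphi_i$ and $\kappa_i(\theta_i)<v\theta_i$;*

(ii) *$E_i=H$ on $(-\infty,y_i^-]$ and $E_i=0$ on $[y_i^+,\infty)$, and in between the difference quotients of $E_i$ lie in $[-\theta_i,-\varphi_i]$;*

(iii) *$E_i\le E_j+\mu'_{ij}$ for all $i\ne j$.*

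*Proof.* Take $\Gamma<v'<v''<v$, and let $\zeta=\min_i(p_i(v'')-p_i(v'))>0$. Put $\varphi_i=1/p_i(v'')$, and choose $\theta_i\in I_i(v')$ with $1/\theta_i\le q_i(v')+\zeta/2$. Then (i) holds.

Let $g_i(\Delta)=\Delta^+/\theta_i-\Delta^-/\varphi_i$. These functions have Lipschitz constant at most $P=\max_i1/\varphi_i$. By Lemma 3.1 and (3.1), every circuit satisfies
$$
\sum_kg_{i_k}(\Delta_k)\le G_{v'}(\pi)-\tfrac12\zeta U(\pi)\le-\tfrac12\zeta U(\pi). \tag{5.1}
$$

Call a sequence of stops *relaxed* if its levels lie in $[0,H]$, it uses only links with $\mu_{ij}<1$, and these links cost $\mu'_{ij}$. Its *value* is $\sum_kg_{i_k}(\Delta_k)$.

For small $\delta$, no relaxed circuit has positive value. To see this, divide its levels by $H$, so that link $k$ costs $\lambda\mu^{(k)}$ with $\lambda=(1-\delta)/H$. Replace each departure level $\ell_k'$ by $\max\{\ell_k',\mu^{(k)}\}$, and the next arrival level by this minus $\mu^{(k)}$. The result is a true circuit $\pi$, and each of the two levels has changed by at most $(1-\lambda)\mu^{(k)}$. By (5.1) and (3.1), the original value is at most
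$$
H\big(2P(1-\lambda)-\zeta/2\big)U(\pi),
$$
which is non-positive for small $\delta$.

For $\ell\in[0,H]$, let $V_i(\ell)$ be the supremum of the values of finite, non-cyclic relaxed sequences whose first stop has type $i$ and arrival level $\ell$.

This supremum is finite. In such a sequence let $k$ be the last stop of type $i$. If $k>1$, stops $2,\dots,k-1$ and the stop $(i,\ell_k,\ell_1')$ form a relaxed circuit. So the first $k$ stops contribute at most $3PH$, and this is also true if $k=1$. The remaining stops avoid type $i$. Repeating the argument gives $V_i\le3KPH$.

The arrival level enters a sequence's value only through $g_i(\ell-\ell_1')$. So the difference quotients of $V_i$ lie in $[1/\theta_i,1/\varphi_i]$. A first stop with zero drop shows that
$$
V_i(\ell+\mu'_{ij})\ge V_j(\ell)\qquad\text{when }\mu_{ij}<1\text{ and }\ell+\mu'_{ij}\le H.
$$

Put $y_i^-=-V_i(H)$ and $y_i^+=-V_i(0)$. Between these points define $E_i$ by $V_i(E_i(y))=-y$, and extend it by constants. This gives (ii). Part (iii) is trivial unless $E_j(y)+\mu'_{ij}<H$. In that case
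$$
V_i(E_j(y)+\mu'_{ij})\ge V_j(E_j(y))\ge-y,
$$
which gives (iii). ∎

Give particles *scaled positions*, by the rule that a child displaced by $z$ from a parent at $y$ is at $y+(z-v)/L$. A particle of type $i$ is *behind* if $y\le y_i^-$, and *ahead* if $y\ge y_i^+$. A *crossing* is a line of descent that starts behind, ends ahead, and is neither in between.

**Lemma 5.2.** *For large $N$, in the process without removal, the expected number of crossings that start from a given particle is at most $CN^{-1-\delta}$.*

*Proof.* Give a particle of type $i$ at $y$ the weight $w=N^{-E_i(y)}$. A crossing starts with weight $N^{-1-\delta}$ and ends with weight one.

Let $\widehat E_i$ agree with $E_i$ on $[y_i^-,y_i^+]$ and have slope $-\varphi_i$ elsewhere. Then $\widehat E_i\ge E_i$ at particles that are not ahead, and $\widehat E_i\le E_i$ at particles that are not behind. Also, for all $y$ and $z$,
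$$
N^{-\widehat E_i(y+z/L)}\le N^{-\widehat E_i(y)}\big(e^{\varphi_iz}+e^{\theta_iz}\big).
$$

Take a particle of weight $w$ that is not ahead. Consider its descendants through $k\ge1$ ordinary births that are not behind. Their expected total weight is at most
$$
w\big(e^{k(\kappa_i(\varphi_i)-v\varphi_i)}+e^{k(\kappa_i(\theta_i)-v\theta_i)}\big).
$$
By Lemma 5.1(i), the sum over $k$, together with $w$ itself, is at most $C_1w$.

Next, $E_j$ is $\theta_j$-Lipschitz. By Lemma 5.1(iii), a particle of type $i$ and weight $w$ gives expected weight at most
$$
u_{ij}N^{-E_j(y)}\int e^{\theta_j|z-v|}F_{ij}(dz)\le C_2\,\tilde u_{ij}\,w
$$
to its mutant child of type $j$, where $\tilde u_{ij}=u_{ij}N^{\mu'_{ij}}$ and $\tilde u_{ii}=0$.

Now $\tilde u_{ij}\to0$ if $\mu_{ij}>0$, and $\tilde u_{ij}=u_{ij}$ if $\mu_{ij}=0$. So the matrix $\tilde u$ is bounded, and its products around cycles tend to zero. Every path of $K$ links contains a cycle, so $\tilde u^K\to0$. Hence $\sum_k(C_1C_2\tilde u)^k$ is bounded for large $N$.

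Split a crossing at its mutations into stretches of ordinary births, some possibly empty. Each non-empty stretch starts at a particle that is not ahead and ends at one that is not behind. So the expected number of crossings, which is their expected final weight, is at most $C_1N^{-1-\delta}$ times a row sum of $\sum_k(C_1C_2\tilde u)^k$. ∎

*Proof of Theorem 2.1.* Fix $\eta>0$. Let $D_0=1-\min_iy_i^-$ and $D=D_0+\max_iy_i^+$. Put $A=\max\{1,2D/\eta\}$ and $T=\lceil AL\rceil$. For a unit cube $Q$, let $x_Q$ be its lower corner and $z_Q$ the first coordinate of that corner.

Condition on $\mathcal F_t$, and follow the descendants of the survivors in one cube $Q$ for $T$ generations. A descendant at $z$ after $s$ generations is given the scaled position $(z-z_Q-vs)/L-D_0$. All the initial particles are then behind. The aim is to find $\lambda>0$, independent of $N$, such that for large $N$
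$$
\mathbb E\sum_{Q'}e^{\lambda(z_{Q'}-z_Q)}\le e^{\lambda(v+\eta)T}, \tag{5.2}
$$
where $Q'$ runs over the cubes occupied by surviving descendants at time $t+T$.

By (R1) and (1.1), there is a $C_0$ such that the expected sum of $e^{|x-x_Q|}$ over the descendants in any one of these generations is at most $e^{C_0T}$. Let $C_3=2(C_0+|v|+2)$, and call a descendant *far* if $|x-x_Q|>C_3T$. The probability that any descendant is far is at most $Te^{(C_0-C_3)T}\le1/N$. For $\lambda\le1/2$, the far descendants contribute at most
$$
e^{(C_0-C_3/2)T}\le e^{\lambda vT}
$$
to the left side of (5.2). All other descendants lie in a fixed set of at most $(CT)^d$ cubes.

Suppose that some surviving descendant at time $t+T$ is ahead. Its ancestry then contains a crossing that starts from a survivor. By (R1), and Lemma 5.2 applied conditionally in each generation, this event has probability at most
$$
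N^{-1}+T(CT)^dN^{1+\varepsilon_N}\,CN^{-1-\delta}\le N^{-\delta/2}.
$$
Off this event, every occupied cube has $z_{Q'}-z_Q\le vT+DL\le(v+\eta/2)T$. So the left side of (5.2) is at most
$$
(CT)^d\big(e^{\lambda(v+\eta/2)T}+N^{-\delta/2}e^{\lambda C_3T}\big)+e^{\lambda vT}.
$$
Choose $\lambda\in(0,1/2]$ with $\lambda(C_3+|v|)T\le\delta L/2$ for all large $N$. The display is then at most $3(CT)^de^{\lambda(v+\eta/2)T}$, and (5.2) follows for large $N$.

Let $W_n=\sum_Qe^{\lambda z_Q}$, summed over the cubes occupied at time $n$. Each $\mathbb EW_n$ is finite, and (5.2) gives $\mathbb EW_{n+T}\le e^{\lambda(v+\eta)T}\,\mathbb EW_n$. So, for fixed $N$, $\mathbb EW_n=O(e^{\lambda(v+\eta)n})$. Since $W_n\ge e^{\lambda(\mathcal B^{(n)}-1)}$, Markov's inequality and Borel–Cantelli give
$$
\limsup_n\mathcal B^{(n)}/n\le v+\eta\qquad\text{a.s.}
$$
As $v>\Gamma$ and $\eta>0$ were arbitrary, this proves Theorem 2.1 and completes the proof of Theorem 2.2. ∎

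## 6. Simplifying the formula for the speed

*Proof of Proposition 2.4.* For a given cyclic sequence of types, the departure levels range over a box. The hyperplanes $\Delta_k=0$ cut this box into finitely many polytopes, and $G_v$ is affine on each. Call a circuit *basic* if it is a vertex of one of them. The maximum of $G_v$ over the box is attained at a basic circuit.

There is nothing to prove if $\Gamma=\Gamma_0$. Otherwise let $\Gamma_0<v<\Gamma$, and take a basic circuit $\pi$ with $G_v(\pi)>0$ and as few stops as possible. No shorter circuit has positive gain.

Call link $k$ *pinned* if $\ell_k'=1$ or $\ell_{k+1}=0$. Suppose two links left the same type at level one, or entered the same type at level zero. Then $\pi$ could be cut there and rejoined as two shorter circuits whose gains add to $G_v(\pi)$, which is impossible. So at most $2K$ links are pinned.

The stops with non-zero drop, of which there are at least two, separate the links into runs. Each run contains a pinned link, since otherwise its levels could all be shifted in either direction within the polytope. No type occurs twice among the stops inside a run, since the part from one occurrence to the next could be replaced by a single stop with non-negative drop. Hence $\pi$ has at most $2K(K+1)$ stops.

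There are finitely many basic circuits of this size, and $\Gamma(\pi)\ge v$ by Lemma 3.1. Let $v\uparrow\Gamma$. ∎

*Proof of Proposition 2.5.* Let $\rho=\max\{1-2\mu,0\}$, and let $\Gamma'$ be the right side of (1.4). The terms with $i=j$ equal $\Gamma_i$, and $\Gamma'=\Gamma_0$ if $\rho=0$. If $\rho>0$ and $i\ne j$, the circuit with stops $(i,0,1)$ and $(j,1-\mu_{ij},\mu_{ji})$ has drops $-1$ and $\rho$. Its $\Gamma(\pi)$ is the $(i,j)$ term of (1.4). So $\Gamma\ge\Gamma'\ge\Gamma_0$.

Now let $v>\Gamma'$. For all $i$ and $j$ there are $\varphi\in I_i(v)$ and $\theta\in I_j(v)$ with $\theta\ge\rho\varphi$. Hence
$$
\rho\max_jq_j(v)\le\min_ip_i(v).
$$

Take any circuit, with $n$ stops, and let $S=\sum_k\Delta_k^+$. Any two consecutive links cost $2\mu$ together. So $\Delta_k\le1-2\mu$, and also
$$
\Delta_k+\Delta_{k+1}=\ell_k-\ell'_{k+1}-\mu^{(k)}\le1-2\mu.
$$
Thus $\Delta_k^++\Delta_{k+1}^+\le\rho$, and summing gives $2S\le n\rho$.

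If $\rho>0$, then (3.1) gives $\rho U=\rho S+n\rho\mu\ge(\rho+2\mu)S=S$. If $\rho=0$, then $S=0$. In both cases $S\le\rho U$, so
$$
G_v(\pi)\le S\max_jq_j(v)-U\min_ip_i(v)\le0.
$$
By Lemma 3.1, $\Gamma(\pi)\le v$. Hence $\Gamma\le\Gamma'$. ∎

In the Gaussian example of the Introduction, $I_i(v)$ has endpoints $(v\pm w)/(2D_i)$, where $w^2=v^2-\Gamma_0^2$. The only constraint that can bind is $(v+w)/(v-w)\ge\chi$. This is the same as $v+w\ge\Gamma_0\chi^{1/2}$, which gives (1.5).

*Proof of Proposition 2.6.* Take Gaussian displacements with
$$
\kappa_1(\theta)=\frac{\theta^2+6}{5},\qquad\kappa_2(\theta)=\frac{\theta^2+40}{13},\qquad\kappa_3(\theta)=\frac{\theta^2+90}{19},
$$
and let $(\beta_1,\beta_2,\beta_3)=(1/2,0,1/5)$. At $v=1$ the intervals $I_i(v)$ are $[2,3]$, $[5,8]$ and $[9,10]$.

The circuit with stops $(1,\frac12,0)$, $(2,0,\frac15)$ and $(3,0,1)$ has gain
$$
\frac16-\frac1{25}-\frac19=\frac7{450}>0,
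$$
so $\Gamma\ge1$ by Lemma 3.1.

By Proposition 2.5, the subsystem on two types has limiting speed below one provided that
$$
\max I_j(1)>(1-\beta_i-\beta_j)\min I_i(1)
$$
for both orderings of the pair. This is clear when $i<j$. In the other three cases it reads $3>\frac52$, $3>\frac{27}{10}$ and $8>\frac{36}5$. ∎

In this example type 3 is the best breeder, but the mutation that produces it is expensive. Type 2 serves as a staging post, rebuilding just enough numbers to pay for that mutation.
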